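\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Sharp two-point asymptotics for random circle endomorphisms]{Sharp two-point asymptotics at and beyond the transition to chaos for random circle endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For circle endomorphisms with additive noise and non-negative Lyapunov exponent, we prove that the two-point motion has a unique stationary measure off the diagonal, and we find its exact asymptotics at the diagonal in every regime. The only condition is the absence of a rotational symmetry, and it is necessary. We also obtain limit laws for the intermittent dynamics at the transition to chaos, and the scaling of the stationary measure just beyond it.
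\end{abstract}

\maketitle

\section{Introduction}

As the parameters of a random dynamical system vary, its Lyapunov exponent may pass from negative to positive values. The statistics of a single trajectory need not register this event. What changes is the relation between two trajectories driven by the same noise, and so the transition to chaos is naturally studied through the two-point motion.

For stochastic flows of diffeomorphisms this was done by Baxendale and Stroock \cite{BS,Ba91}, who related the two-point motion near the diagonal to the moment Lyapunov function. For random maps, intermittency and power laws near the transition were predicted in \cite{Pi,YOC}, and Homburg and Kalle \cite{HK} computed stationary measures for a class of affine systems.

Goverse, Homburg and Lamb \cite{GHL} treated nonlinear circle endomorphisms of degree two with additive noise. Under five hypotheses they proved a trichotomy of synchronisation, intermittency and chaos, and constructed stationary measures off the diagonal. They bounded the growth of these measures at the diagonal, up to constant factors, when the Lyapunov exponent vanishes, and also when it is positive and the non-zero root $\gamma$ of the moment Lyapunov function exceeds $-\frac12$. They left open uniqueness, the range $\gamma\le-\frac12$, the finer statistics of the intermittent regime, and the behaviour of families near the transition.

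In this paper we settle these four questions, replace the bounds by exact asymptotics, and reduce the hypotheses to a necessary one. The power law $\eps^{-\gamma}$ turns out to persist for all $\gamma>-1$. It acquires a logarithmic factor at $\gamma=-1$ and is replaced by $\eps$ for $\gamma<-1$.

\subsection{Main results}
Let $\T=\mathbb R/\Z$, with distance $d$. Let $T$ be a $\mathcal C^2$ circle endomorphism of degree $D\ge2$ with $T'>0$; this is Hypothesis (H1). Put $T_a(x)=T(x+a)$ and
\[
T^n_\omega=T_{\omega_{n-1}}\circ\dots\circ T_{\omega_0},
\]
where the $\omega_i$ are independent and uniformly distributed on $[-\vartheta,\vartheta]$, $\vartheta>0$. The two-point motion is $z_n=(x_n,y_n)=(T^n_\omega(x_0),T^n_\omega(y_0))$, and $d_n=d(x_n,y_n)$. We write $\Delta$ for the diagonal of $\T^2$ and $\Delta_\eps=\{d<\eps\}$.

Hypothesis (H2) says that the noise can steer any point to any other. It gives a unique stationary probability measure $\mu$ on $\T$, and we set
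\[
\lambda=\int\E[\ln T'_{\omega_0}(x)]\,d\mu(x),\qquad
\Lambda(q)=\lim_{n\to\infty}\frac1n\ln\E\big[(T^n_\omega)'(x)^q\big].
\]
Hypothesis (H3) says that $T'$ has no period $1/p$ with $p$ a prime not dividing $D$. Both are implied by the hypotheses of \cite{GHL}. We show in Proposition~\ref{p:hyp} that (H2) holds automatically as soon as some stationary measure has non-negative exponent, and that (H3) is necessary. We will see that $\Lambda$ is strictly convex, with $\Lambda(0)=0$, $\Lambda'(0)=\lambda$ and $V:=\Lambda''(0)>0$. For $\lambda\ge0$ put
\[
\gamma=\inf\{q\,;\,\Lambda(q)\le0\}\in[-\infty,0].
\]
Thus $\gamma=0$ exactly when $\lambda=0$.

Since $T$ is not injective, two trajectories can \emph{merge}, meaning that $d_n=0$ for some $n$. Merging has probability zero for Lebesgue almost every initial pair. Under the transversality hypothesis of \cite{GHL} it has probability zero for every pair off $\Delta$.

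\begin{theorem}[Topological random dynamics]\label{t:1}
Assume {\rm(H1)--(H3)}. For every $z_0\in\T^2$, the following holds almost surely on the event that the trajectories do not merge.
\begin{enumerate}
\item \textbf{Synchronisation:} if $\lambda<0$, then $\frac1n\ln d_n\to\lambda$.
\item \textbf{Intermittency:} if $\lambda=0$, then $(z_n)$ is dense in $\T^2$ and $\frac1n\sum_{i<n}d_i\to0$.
\item \textbf{Chaos:} if $\lambda>0$, then $(z_n)$ is dense in $\T^2$ and $\frac1n\sum_{i<n}d_i$ tends to a positive constant that depends neither on $z_0$ nor on $\omega$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem~1.1]{GHL}. Our central result is the following sharp form of \cite[Theorem~1.2]{GHL}.

\begin{theorem}[Stationary measures]\label{t:2}
Assume {\rm(H1)--(H3)}.
\begin{enumerate}
\item If $\lambda<0$, the copy of $\mu$ on $\Delta$ is the only stationary probability measure of the two-point motion.
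\item If $\lambda\ge0$, there is, up to a constant factor, exactly one non-zero $\sigma$-finite stationary measure $\nu$ on $\T^2\setminus\Delta$. It is a Radon measure, and it has a density that is bounded away from zero.
\item If $\lambda=0$, then $\nu$ is infinite. It can be normalised so that, for some $b\in\mathbb R$,
\begin{equation}\label{e:log}
\nu(\T^2\setminus\Delta_\eps)=\ln(1/\eps)+b+o(1),\qquad\eps\to0.
\end{equation}
\item If $\lambda>0$, then $\nu$ is finite, and there is $c\in(0,\infty)$ such that, as $\eps\to0$,
\[
\nu(\Delta_\eps)\sim
\begin{cases}
c\,\eps^{-\gamma}&\text{if }-1<\gamma<0,\\
c\,\eps\ln(1/\eps)&\text{if }\gamma=-1,\\
c\,\eps&\text{if }-\infty\le\gamma<-1.
\end{cases}
\]
\end{enumerate}
\end{theorem}

From now on $\nu$ is normalised by \eqref{e:log} if $\lambda=0$, and is a probability measure if $\lambda>0$. The next result describes the intermittent regime in terms of one trajectory. Write $S_n=\ln(T^n_\omega)'(x_0)$ and $S^*_n=\max_{0\le j\le n}S_j$.

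\begin{theorem}[Statistics at the transition]\label{t:3}
Assume {\rm(H1)--(H3)} and $\lambda=0$. Let $z_0\in\T^2$, and let $f$ be a real $\nu$-integrable Borel function. Almost surely on the event that the trajectories do not merge,
\begin{equation}\label{e:path}
\ln d_n=S_n-(1+o(1))S_n^*,\qquad \sum_{i<n}f(z_i)=\Big(\frac2V\,\nu(f)+o(1)\Big)S^*_n .
\end{equation}
If merging has probability zero, then, as processes in $t\ge0$,
\[
\Big(\frac{-\ln d_{\lfloor nt\rfloor}}{\sqrt{Vn}},\ \frac{\sqrt V}{2\sqrt n}\sum_{i<\lfloor nt\rfloor}f(z_i)\Big)\ \Longrightarrow\ \big(B^*_t-B_t,\ \nu(f)B^*_t\big),
\]
where $B$ is a standard Brownian motion and $B^*_t=\max_{s\le t}B_s$.
\end{theorem}

So the logarithmic distance converges to a reflected Brownian motion, and the time spent away from the diagonal obeys a Darling--Kac law. Our last result shows how the chaotic regime grows out of the intermittent one.

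\begin{theorem}[Onset of chaos]\label{t:4}
Let $(T,\vartheta)$ satisfy {\rm(H1)--(H3)} with $\lambda=0$. Let $(T_j,\vartheta_j)\to(T,\vartheta)$ in $\mathcal C^2\times(0,\infty)$, with Lyapunov exponents $\lambda_j>0$, roots $\gamma_j$ and stationary probability measures $\nu_j$ off the diagonal. Then $\gamma_j\sim-2\lambda_j/V$, and
\[
\frac{V}{2\lambda_j}\,\nu_j(f)\to\nu(f)
\]
for every continuous $f$ on $\T^2$ with $f=O(d)$. Moreover, the law of $-(2\lambda_j/V)\ln d$ under $\nu_j$ tends to the exponential law with mean one.
\end{theorem}

In particular, the mean distance between trajectories vanishes linearly in the Lyapunov exponent.

\begin{example}
Take the family of \cite[Example~1.3]{GHL}, given by
\[
T'(x)=\alpha+140(2-\alpha)x^3(1-x)^3,\qquad x\in[0,1],
\]
with $0<\alpha<2$ and $\vartheta=\frac12$. Then (H1)--(H3) hold and $\Lambda(q)=\ln\int_0^1T'(x)^q\,dx$. As $\alpha$ increases, $\lambda=\int\ln T'$ increases from $\ln280-6<0$ to $\ln2$, and $\int1/T'$ decreases from $\infty$ to $\frac12$. So there are $\alpha_0<\alpha_1$ with $\lambda=0$ at $\alpha_0$ and $\gamma=-1$ at $\alpha_1$. Every case of Theorem~\ref{t:2} occurs in this family. \hfill$\blacksquare$
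\end{example}

\subsection{Context}
The use of twisted Koopman operators to build sub- and supermartingales near the diagonal comes from \cite{Ar,BS,Ba91} and, in the present setting, from \cite{GHL}. We rely on it throughout. Theorem~\ref{t:4} is the counterpart of a theorem of Baxendale \cite{Ba94} on stochastic differential equations with a fixed point. In these works on diffusions the invariant set is approached continuously. Here it can be reached in one step from far away, and the main work is to control such collisions without a transversality assumption. Non-invertibility can destroy regularity: Goverse and Kleptsyn \cite{GK} construct atomic physical measures for locally invertible circle maps with discrete noise.

Exact tails of stationary measures are classical for affine recursions. See Kesten \cite{Ke} and Goldie \cite{Go} for the contracting case, and \cite{BBE,BBD,BB,GMX} for the critical case. Our Mellin transform identity is a version of Goldie's implicit renewal method, and the use of Landau's theorem to prove positivity of the constant follows \cite{BDGHU}. Our estimate on transported densities is of Lasota--Yorke type \cite{LY}. The link between the root $\gamma$ and the correlation dimension is known in the physics literature \cite{Pi,WMGW}.

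Synchronisation for negative exponents is well understood \cite{Ne}. Darling--Kac laws for the one-point motion of random interval maps are proved in \cite{HY,NNTY}. Recent work on the transition concerns random Blaschke products \cite{GO} and near-critical limits of random matrix products \cite{CLR}. We do not treat critical points, higher dimensions or discrete noise.

\subsection{Organization of the paper}
Section~\ref{s:set} discusses the hypotheses and the strategy. Section~\ref{s:koop} collects the facts on Koopman operators. Section~\ref{s:top} proves contraction and recurrence properties of the two-point motion. Section~\ref{s:stat} proves Theorem~\ref{t:2} and completes the proof of Theorem~\ref{t:1}. Section~\ref{s:tr} proves Theorems~\ref{t:3} and~\ref{t:4}.

\section{Setting and strategy of the proof}\label{s:set}

We use the same letter for $T$ and its lift, and fix $0<a_1\le T'\le a_2$. Let $\sigma$ be the shift on noise sequences, $F_a=T_a\times T_a$, and $m$ the Lebesgue measure on $\T^2$. Put $X=\T^2\setminus\Delta$ and $K_r=\T^2\setminus\Delta_r$. The two-point Koopman operator is $Pf=\E[f\circ F_{\omega_0}]$, and $P(z,\cdot)$ is its kernel. A measure $\nu$ on $X$ is \emph{stationary} if $\nu P(A)=\nu(A)$ for all Borel sets $A\subset X$. A subscript in $\E_z$, $\E_\nu$ or $\PP_\nu$ gives the initial point or initial measure, which may be infinite. We write $\tau_r=\min\{n\ge0\,;\,d_n\ge r\}$. The letters $c,C$ denote positive constants that may change from line to line.

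With $r_0=1/(2a_2)$ and $L=(D/a_1)^2$ we have three elementary facts.
\begin{enumerate}
\item[(E1)] Always $d_1\le a_2d_0$. If $0<d_0\le r_0$, then $d_1\ge a_1d_0$, and $d_1/d_0$ differs by $O(d_0)$ from both $T'_{\omega_0}(x_0)$ and $T'_{\omega_0}(y_0)$.
\item[(E2)] $(D/a_2)^2\,m\le(F_a)_*m\le L\,m$.
\item[(E3)] Every point has $D$ preimages under $T_a$, at mutual distances at least $2r_0$.
\end{enumerate}
Let $X_0$ be the set of initial pairs for which merging has probability zero. By (E2), $m(X_0)=1$, and clearly $P(z,X_0)=1$ for $z\in X_0$.

The error made by linearising is
\[
\zeta(z_0,\omega_0)=\ln T'_{\omega_0}(x_0)-\ln(d_1/d_0).
\]
It is $O(d_0)$ on $\Delta_{r_0}$, and $|\zeta|\le C+\ln(1/d_1)$ on $K_{r_0}$. As long as the trajectories have not merged,
\begin{equation}\label{e:dec}
\ln d_n=\ln d_0+S_n-Z_n,\qquad Z_n=\sum_{i<n}\zeta(z_i,\omega_i).
\end{equation}

\subsection{Hypotheses}
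In full, the hypotheses are as follows.
\begin{enumerate}
\item[\textbf{(H1)}] $T$ is of class $\mathcal C^2$, has degree $D\ge2$, and $T'>0$.
\item[\textbf{(H2)}] For some $k\ge1$, every $x\in\T$ can be mapped to every $y\in\T$ by some $T^k_\omega$.
\item[\textbf{(H3)}] If $p$ is a prime that does not divide $D$, then $1/p$ is not a period of $T'$.
\end{enumerate}
Hypothesis (H3) implies that $T'$ is not constant. Hypothesis (H5) of \cite{GHL} excludes all non-trivial periods of $T'$, so it implies (H3). If $s$ is a period of $T'$, then $T(b+s)-T(b)$ is constant in $b$, hence equal to its mean:
\begin{equation}\label{e:per}
T(b+s)=T(b)+Ds.
\end{equation}
By a \emph{nearby system} we mean a pair close to $(T,\vartheta)$ in $\mathcal C^2\times(0,\infty)$. To compare systems we write $\omega_i=\vartheta u_i$ with $u_i$ uniform on $[-1,1]$.

\begin{proposition}\label{p:hyp}
Assume {\rm(H1)}.
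\begin{enumerate}
\item Hypotheses {\rm(H2)} and {\rm(H3)} persist for nearby systems.
\item If $\int\E[\ln T'_{\omega_0}]\,d\mu\ge0$ for some stationary probability measure $\mu$ on $\T$, then {\rm(H2)} holds.
\item If {\rm(H3)} fails, there is a non-empty compact subset of $X$ that is invariant under all $F_a$. In particular, none of the three conclusions of Theorem~\ref{t:1} holds for all initial pairs.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) In the lift, the possible values of $T^n_\omega(x)$ form an interval $I_n(x)$, whose endpoints are continuous in $x,T,\vartheta$. If $|I_n(x)|\ge1$, then $|I_j(x)|\ge D$ for all $j>n$. By compactness, (H2) is equivalent to each $x$ having an $n$ with $|I_n(x)|>1$, and this is an open condition. Next, suppose $T_j\to T$ and $T_j'$ has period $1/p_j$ with $p_j\nmid D$ prime. Along a subsequence $p_j$ is constant or tends to infinity, and in both cases $T$ violates (H3).

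(2) Suppose (H2) fails. Then $E=\{x\,;\,|I_n(x)|\le1\text{ for all }n\}$ is closed, non-empty and invariant under all $T_a$, so it has non-empty interior. Every point outside $E$ can be steered into this interior, hence enters $E$ with positive probability. Stationarity gives $\mu(E)=1$.

Let $x_0\in E$ and $w(a)=\vartheta^2-a^2$. The lifted point $x_n$ ranges over an interval of length at most one, and $\partial x_n/\partial\omega_j=(T^{n-j}_{\sigma^j\omega})'(x_j)$. Integration by parts in $\omega_j$ gives
\[
\sum_{j<n}\E\big[w(\omega_j)\,(T^{n-j}_{\sigma^j\omega})'(x_j)\big]=\E\Big[x_n\sum_{j<n}2\omega_j\Big]\le2\vartheta\sqrt n .
\]
Now integrate over $x_0$ with respect to $\mu$. By Jensen's inequality and the assumption on $\mu$, each of the $n$ terms on the left is at least $\exp\E[\ln w(\omega_0)]>0$. This is impossible for large $n$.

(3) By \eqref{e:per}, the set $\{y-x\in\frac1p\Z\setminus\Z\}$ is invariant.
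\end{proof}

The symmetric case reduces to ours unless $T$ is affine. Indeed, the periods of $T'$ then form a finite subgroup of $\T$. Let $l$ be the largest divisor of its order that is coprime to $D$. By \eqref{e:per}, $x\mapsto lT(x/l)$ is a circle endomorphism of degree $D$, and it satisfies (H3). Our theorems apply to it, with noise amplitude $l\vartheta$, and describe the distance from $y_n-x_n$ to $\frac1l\Z$.

From here on we assume (H1)--(H3).

\subsection{Strategy of the proof}
For $\lambda\ge0$ we show that the two-point motion is Harris recurrent on $X_0$. This gives existence and uniqueness of $\nu$. Stationarity then expresses the Mellin transform $q\mapsto\nu(d^q)$ through the resolvent of the twisted Koopman operator and a remainder. The resolvent has a pole at $\gamma$. The remainder is holomorphic across $\re q=\gamma$ provided that collisions are rare enough, in the sense that
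\[
\PP_\nu(d_0\ge r_0,\ d_1<\eps)=O(\eps^\kappa)\quad\text{for some }\kappa>-\gamma .
\]

A bound on the collision probability that is uniform in the initial pair cannot, in general, give more than $\kappa=\frac12$, because of tangencies. This is the origin of the restriction in \cite{GHL}. We use the regularity of $\nu$ instead. For $\lambda=0$ any $\kappa>0$ will do, and the noise provides it. For $\lambda>0$ the point is that $\nu$ concentrates at small scales only through noise sequences that contract strongly. Such sequences also synchronise the two points, so they contribute less away from the diagonal than near it.

\section{Koopman operators}\label{s:koop}

\subsection{Twisted Koopman operator and moment Lyapunov function}
For $q\in\mathbb C$ define $Q_q$ on $\mathcal C(\T,\mathbb C)$ by
\[
Q_q\phi(x)=\E\big[T'_{\omega_0}(x)^q\phi(T_{\omega_0}(x))\big]=\frac1{2\vartheta}\int_{x-\vartheta}^{x+\vartheta}T'(b)^q\phi(T(b))\,db .
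\]
This is the operator $P_{-q}$ of \cite{GHL}. Most of the next statement is proved there under stronger hypotheses, so we indicate the arguments.

\begin{proposition}\label{p:spec}
The operators $Q_q$ are compact and depend holomorphically on $q$. For real $q$ the following holds.
\begin{enumerate}
\item $e^{\Lambda(q)}$ is a simple eigenvalue of $Q_q$, and the rest of the spectrum lies in a smaller disc. There is an eigenfunction $\phi_q>0$ and an eigenmeasure $\mu_q$ of full support, with $\mu_q(1)=\mu_q(\phi_q)=1$. These objects extend holomorphically near the real axis, and depend continuously on the system. Also $\phi_0=1$ and $\mu_0=\mu$.
\item $\Lambda$ is strictly convex, $\Lambda(0)=0$, $\Lambda'(0)=\lambda$, $V>0$ and $\Lambda(1)=\ln D$.
\item For real $t\ne0$, $e^{\Lambda(q)}$ is not in the spectrum of $Q_{q+it}$.
\end{enumerate}
\end{proposition}

\begin{proof}
$Q_q$ maps the unit ball to a bounded and uniformly Lipschitz family, so it is compact. For real $q$, (H2) shows that $Q_q^k\phi>0$ everywhere if $\phi\ge0$ and $\phi\not\equiv0$. The Krein--Rutman theorem \cite[\S19]{De} gives a simple dominant eigenvalue with positive eigenfunction and fully supported eigenmeasure. This eigenvalue is $e^{\Lambda(q)}$, because $Q^n_q1(x)=\E[(T^n_\omega)'(x)^q]$. The substitution $w=T(b)$ shows that $Q_q$ depends norm-continuously on the system, locally uniformly in $q$. Perturbation theory of simple eigenvalues \cite{Ka} completes (1).

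Integrating $Q^n_11$ over $\T$ gives $D^n$, so $\Lambda(1)=\ln D$. Write $\ln\phi_q=q\psi+\frac12q^2\chi+O(q^3)$ and
\[
\xi(x,a)=\ln T_a'(x)+\psi(T_a(x))-\psi(x)-\Lambda'(0).
\]
Expanding $Q_q\phi_q=e^{\Lambda(q)}\phi_q$ to second order at $q=0$ gives
\begin{equation}\label{e:xi}
\E[\xi(x,\omega_0)]=0,\qquad\E[\xi(x,\omega_0)^2]=V+\chi(x)-Q_0\chi(x).
\end{equation}
Integration against $\mu$ yields $\Lambda'(0)=\lambda$ and $V=\int\E[\xi^2]\,d\mu$. Suppose $V=0$. Then $\psi(x)+\lambda=\ln T'(b)+\psi(T(b))$ whenever $|b-x|\le\vartheta$. The right side does not involve $x$, so $\psi$ is constant, and then so is $T'$. This contradicts (H3). As $\Lambda$ is convex by H\"older's inequality, analytic and not affine, it is strictly convex.

For (3), let $Q_{q+it}f=e^{\Lambda(q)}f$ with $f\not\equiv0$. Then $Q_q|f|\ge e^{\Lambda(q)}|f|$, and integration against $\mu_q$ shows that equality holds. So $|f|$ is a multiple of $\phi_q$, and $u=f/|f|$ satisfies $u(x)=T'(b)^{it}u(T(b))$ whenever $|b-x|\le\vartheta$. Again $u$ and $T'$ are constant, a contradiction.
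\end{proof}

By \eqref{e:xi}, $S_n-n\lambda$ is, up to a bounded term, a martingale with bounded increments. The averages of its conditional variances converge to $V$ almost surely. The martingale strong law and invariance principle \cite{HH} give, for every $x_0$,
\begin{equation}\label{e:clt}
S_n/n\to\lambda\ \text{ a.s.},\qquad (S_{\lfloor nt\rfloor}-nt\lambda)/\sqrt{Vn}\Longrightarrow B_t .
\end{equation}

\subsection{Two-point Koopman operator}
For real $q$ put $W_q(x,y)=d(x,y)^q\phi_q(x)$. By (E1),
\begin{equation}\label{e:W}
PW_q=e^{\Lambda(q)}(1+O(d))\,W_q\qquad\text{on }\Delta_{r_0}\setminus\Delta,
\end{equation}
uniformly over nearby systems.

\begin{lemma}\label{l:esc}
Let $\lambda\ge0$. Almost surely on the event that the trajectories do not merge, $\limsup d_n>0$. Moreover, for some $r>0$ and all $z\in X$,
\[
\lambda\,\E_z[\tau_r]\le\ln(1/d(z))+C .
\]
\end{lemma}

\begin{proof}
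Let $U(x,y)=-\ln d(x,y)-\psi(x)-C_1W_1(x,y)$. By \eqref{e:W} and $\Lambda(1)\ge\ln2$, we have $PW_1\ge\frac32W_1$ on $\Delta_r\setminus\Delta$ for small $r$. By \eqref{e:xi} and (E1), on this set
\[
PU\le U-\lambda+Cd-\tfrac12C_1W_1\le U-\lambda,
\]
if $C_1$ is large. Also $U=\ln(1/d)+O(1)$. So $U(z_{n\wedge\tau_r})+\lambda(n\wedge\tau_r)$ is a supermartingale that is bounded below. This gives the bound on $\tau_r$. The supermartingale converges, so almost surely $d_n\not\to0$ on $\{\tau_r=\infty\}$. The first claim follows by the Markov property.
\end{proof}

\section{Topological random dynamics}\label{s:top}

\subsection{Accessibility}
Let $\Pi\subset\T$ be the group of periods of $T'$. By (H3) it is finite and its order divides $D^{|\Pi|}$. Put $N_0=k+|\Pi|$. We call $z_0$ \emph{collapsing} if $d_{N_0}=0$ for every $\omega$.

\begin{lemma}\label{l:acc}
Suppose $z_0$ is not collapsing.
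\begin{enumerate}
\item There are $j\le k$ and $\omega$ with $T'(x_j+\omega_j)\ne T'(y_j+\omega_j)$.
\item There is a neighbourhood $O$ of $z_0$ such that, for every large $n$, there is $c_n>0$ with $P^n(z,\cdot)\ge c_nm$ for all $z\in O$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose (1) fails, and put $s_j=y_j-x_j$ in the lift. Let $j\le k$ and assume that $s_j$ does not depend on $\omega$. The derivative of $b\mapsto T(b+s_j)-T(b)$ vanishes on the interval $I_j(x_0)+[-\vartheta,\vartheta]$, so $s_{j+1}$ does not depend on $\omega$ either. For $j=k$ this interval covers the circle, so $s_k\in\Pi$. By \eqref{e:per}, $s_{N_0}=D^{|\Pi|}s_k\in\Z$, and $z_0$ is collapsing.

For (2), take $j$ and $\omega$ as in (1), with all $|\omega_i|<\vartheta$. The Jacobian of $(\omega_j,\omega_{j+1})\mapsto z_{j+2}$ is a non-zero multiple of $T'(x_j+\omega_j)-T'(y_j+\omega_j)$. By the inverse function theorem with parameters, there are arcs $I,J$ with $P^{j+2}(z,\cdot)\ge c\,m|_{I\times J}$ for all $z$ near $z_0$.

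In the lift, $\E|T^n_\omega(I)|=\int_IQ_1^n1\ge c|I|D^n$. So with positive probability some image of $I$ covers $\T$, and then all later images do. Repeat the argument for the image of $J$. We find $n$ such that $T^n_\omega(I)=T^n_\omega(J)=\T$ with positive probability. Hence $(m|_{I\times J})P^n\ge c\,m$. By (E2) the same holds for all larger $n$.
\end{proof}

\begin{lemma}\label{l:prox}
For each $\eps>0$ there are $N$ and $\eta>0$ such that, from every initial pair, the orbit enters $\Delta_\eps$ within $N$ steps with probability at least $\eta$.
\end{lemma}

\begin{proof}
Every point, collapsing or not, has a neighbourhood on which this holds, by continuity or by Lemma~\ref{l:acc}. Now use compactness of $\T^2$.
\end{proof}

\subsection{Contraction, and negative Lyapunov exponent}
The next estimate says that noise sequences which contract also synchronise. It will be used for $q=0$ when $\lambda<0$, and for $q=\gamma$ when $\lambda>0$.

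\begin{proposition}\label{p:tilt}
Let $q$ be real with $\Lambda'(q)<0$. There are $\beta,\theta\in(0,1)$ and $C$ such that, for all $z_0\in\T^2$ and $n\ge0$,
\[
\E\big[(T^n_\omega)'(y_0)^q\,d_n^\beta\big]\le C\theta^ne^{n\Lambda(q)}d_0^\beta .
\]
\end{proposition}

\begin{proof}
Define a Markov operator on $\T^2$ by
\[
\hat Pf(x,y)=\frac{e^{-\Lambda(q)}}{\phi_q(y)}\,\E\big[T'_{\omega_0}(y)^q\,\phi_q(T_{\omega_0}(y))\,f(F_{\omega_0}(x,y))\big],
\]
and let $\hat\PP,\hat\E$ refer to the corresponding chain. The weight in this formula is bounded above and below, so Lemma~\ref{l:prox} holds for $\hat\PP$. Choose $\beta\in(0,1)$ with $\Lambda(q+\beta)<\Lambda(q)$, and put $W=d^\beta\phi_{q+\beta}(y)/\phi_q(y)$. We must show that $\hat P^nW\le C\theta^nW$.

By (E1) there are $r>0$ and $\theta_0<1$ with $\hat PW\le\theta_0W$ on $\Delta_r$. Therefore $\hat\E_z[W(z_j);\tau_r\ge j]\le\theta_0^jW(z)$ and $\hat\PP_z(\tau_r=j)\le C\theta_0^jW(z)$. The numbers $w_n=\sup\hat P^nW$ decrease to a limit $w\ge0$. Conditioning on $\tau_r$ gives
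\[
\hat P^nW\le u_nW,\qquad u_n=\theta_0^n+C\sum_{j\le n}\theta_0^jw_{n-j}\ \longrightarrow\ \frac{Cw}{1-\theta_0}.
\]
Choose $\eps$ so that $W\le(1-\theta_0)/(2C)$ on $\Delta_\eps$. Then $\limsup_n\sup_{\Delta_\eps}\hat P^nW\le w/2$. Lemma~\ref{l:prox} and the strong Markov property give $w\le\eta w/2+(1-\eta)w$. So $w=0$ and $u_n\to0$. Thus $\hat P^nW\le\frac12W$ for some $n$, and iteration finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:1}(1) and Theorem~\ref{t:2}(1)]
With $q=0$ we get $\E[d_n^\beta]\le C\theta^n$. So every stationary probability measure is carried by $\Delta$, where it equals $\mu$. Also $\sum d_n<\infty$ almost surely. Hence $Z_n$ converges unless the trajectories merge, and \eqref{e:dec} and \eqref{e:clt} give $\frac1n\ln d_n\to\lambda$.
\end{proof}

\subsection{Non-negative Lyapunov exponent}
Consider the shells $\mathcal A_t=\{t\le d\le a_2t\}$ with $0<t\le r_0a_2^{-N_0-1}$. By (E1) they contain no collapsing point, and an orbit that leaves $\Delta_t$ lands in $\mathcal A_t$. By Lemma~\ref{l:acc} and compactness, for each such $t$ there are $n$ and $c>0$ with
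\begin{equation}\label{e:minor}
P^n(z,\cdot)\ge c\,m\qquad\text{for all }z\in\mathcal A_t .
\end{equation}

\begin{proposition}\label{p:rec}
Let $\lambda\ge0$, $z_0\in\T^2$ and $m(A)>0$. Almost surely on the event that the trajectories do not merge, $z_n\in A$ infinitely often.
\end{proposition}

\begin{proof}
On this event $\liminf d_n=0<\limsup d_n$ almost surely, by Lemmas~\ref{l:prox} and~\ref{l:esc}. So some shell $\mathcal A_t$ with rational $t$ is visited infinitely often. Apply \eqref{e:minor} and the conditional Borel--Cantelli lemma.
\end{proof}

This proves the density statements in Theorem~\ref{t:1}. It also shows that an orbit which does not merge almost surely enters $X_0$.

\section{Stationary measures for the two-point motion}\label{s:stat}

Throughout this section $\lambda\ge0$.

\subsection{Existence and uniqueness}
By Proposition~\ref{p:rec}, the chain on $X_0$ is Harris recurrent. We use the following standard consequences \cite[Theorems~10.4.4, 10.4.9 and 17.3.2]{MT}. There is a non-zero $\sigma$-finite invariant measure $\nu\gg m$ on $X_0$, and every $\sigma$-finite measure $\nu'$ on $X_0$ with $\nu'P\le\nu'$ is a multiple of $\nu$. If $\nu(A)>0$ and $\tau_A^+$ is the first time $n\ge1$ with $z_n\in A$, then
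\begin{equation}\label{e:kac}
\nu(f)=\int_A\E_z\Big[\sum_{n=1}^{\tau^+_A}f(z_n)\Big]\,d\nu(z)\qquad\text{for }f\ge0 .
\end{equation}
Finally, for $f,g\in L^1(\nu)$ with $\nu(g)\neq0$ and every $z_0\in X_0$,
\begin{equation}\label{e:ratio}
\frac{\sum_{i<n}f(z_i)}{\sum_{i<n}g(z_i)}\to\frac{\nu(f)}{\nu(g)}\quad\text{a.s.}
\end{equation}
The chain $(z_n,\omega_n)$ is Harris recurrent as well, so \eqref{e:ratio} extends to functions of $(z_i,\omega_i)$. By (E2), a Lebesgue null set is almost surely never visited from $m$-almost every point. With \eqref{e:ratio} this gives $\nu\ll m$.

\begin{proof}[Proof of Theorem~\ref{t:2}(2)]
Let $\nu'$ be $\sigma$-finite and stationary on $X$, with restrictions $\nu_1$ to $X_0$ and $\nu_2$ to $X\setminus X_0$. Then $\nu_1P\le\nu_1$, so $\nu_1$ is a multiple of $\nu$. Hence $\nu_2$ is stationary too. By Lemma~\ref{l:acc}, every non-collapsing point reaches $X_0$ with positive probability. As $\nu_2(X_0)=0$, the measure $\nu_2$ is carried by collapsing points. Therefore $\nu_2=\nu_2P^{N_0}=0$ on $X$.

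By \eqref{e:minor}, $\nu\ge c\,\nu(\mathcal A_t)\,m$. So the density of $\nu$ is bounded away from zero, and $\nu(\mathcal A_t)<\infty$ by $\sigma$-finiteness. Let $K=\{d>a_2t\}$. After each visit to $K$, the orbit enters $\Delta_t$ within $N$ steps with probability at least $\eta$. It then cannot return to $K$ before visiting $\mathcal A_t$. So the expected number of visits to $K$ before $\tau^+_{\mathcal A_t}$ is at most $N/\eta$, and \eqref{e:kac} gives $\nu(K)<\infty$.
\end{proof}

\begin{lemma}\label{l:mom}
\begin{enumerate}
\item For $q>0$ there are $r,C>0$ with $\nu(d^q)\le C\nu(K_r)<\infty$. The same $r,C$ serve for all nearby systems with non-negative exponent.
\item If $q<\gamma$, then $\nu(d^q)=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $\Lambda(q)>0$. By \eqref{e:W} there are $r>0$ and $\theta>1$ with $PW_q\ge\theta W_q$ on $\Delta_r\setminus\Delta$.

If $q>0$, then $W_q$ is bounded, and optional stopping gives
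\[
(\theta-1)\,\E_z\sum_{n<\tau_r}W_q(z_n)\le\sup W_q .
\]
Apply \eqref{e:kac} with $A=K_r$. All constants are locally uniform in the system.

If $q<\gamma$, then $W_q(z_{n\wedge\tau_r})$ is a submartingale. So there is $t\in(0,r)$ such that, for $0<d(z)<t$ and all $n$,
\[
\E_z[W_q(z_n);\tau_r>n]\ge W_q(z)-\sup_{K_r}W_q\ge1 .
\]
By (E3) and $\nu\gg m$ we have $\PP_\nu(d_0\ge r,\ 0<d_1<t)>0$. Now \eqref{e:kac} with $A=K_r$ gives $\nu(W_q)=\infty$.
\end{proof}

\subsection{Collisions: regularity from the noise}

\begin{proposition}\label{p:hol}
There are $\beta_0,\kappa_0\in(0,1)$ and $C$ such that, for all Borel sets $A$,
\[
\nu(d^{\beta_0}\one_A)\le C\,\nu(d^{\beta_0/2})\,m(A)^{\kappa_0}.
\]
The same constants serve for all nearby systems with non-negative exponent.
\end{proposition}

\begin{proof}
Put $N=N_0+k+2$. For $\delta>0$ consider the events
\[
\mathcal G_j=\big\{|T'(y_j+\omega_j)-T'(x_j+\omega_j)|\ge\delta\,d_j\big\},\qquad\mathcal G=\bigcup_{j\le N-2}\mathcal G_j .
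\]

\emph{Step 1: there are $\delta,\eta>0$ with $\PP_z(\mathcal G)\ge\eta$ for all $z\in\T^2$ and all nearby systems.}
By compactness it suffices to prove this near a given point $z$. If $z$ is not collapsing, it follows from Lemma~\ref{l:acc}(1) and continuity. Let $z$ be collapsing. As $T'$ is not constant, there are an open arc $J_0$ and $r_1>0$ such that $|T''|$ is bounded away from zero on the $r_1$-neighbourhood of $J_0$. Put $j=N_0+k$. For all nearby initial points and systems we have $d_j<r_1$ for every $\omega$. So, for small $\delta$, the event $\mathcal G_j$ contains $\{x_j+\omega_j\in J_0\}$. By (H2) and compactness, the probability of the latter is bounded below.

\emph{Step 2: for $j\le N-2$, $0<t\le1$ and Borel $f\ge0$,}
\[
\E_z[f(z_N);\ \mathcal G_j,\ d_j\ge t]\le Ct^{-2}m(f).
\]
Condition on $z_j=(x,x+s)$ and put $u(b)=T(b+s)-T(b)$. Then $s_{j+1}=y_{j+1}-x_{j+1}$ equals $u(x+\omega_j)$, and $|u'(x+\omega_j)|\ge\delta t$ on the event in question. Since $|u''|\le2\|T''\|_\infty$, the set $\{|u'|\ge\delta t\}$ in $[x-\vartheta,x+\vartheta]$ is covered by $O(1/t)$ intervals on which $|u'|\ge\delta t/2$. So the law of $s_{j+1}\in\T$, restricted to the event, has density $O(t^{-2})$. As $\omega_{j+1}$ is independent and has a bounded density, the same bound holds for the law of $(x_{j+1}+\omega_{j+1},s_{j+1})$ on $\T^2$. By (E2) it holds for the law of $z_N$.

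\emph{Step 3.} Write $P^N=P_{\rm g}+P_{\rm b}$, where $P_{\rm g}f(z)=\E_z[f(z_N);\mathcal G]$. Choose $\beta_0\in(0,1)$ with $\theta:=(1-\eta)a_2^{N\beta_0}<1$. By (E1) and (E2),
\[
P_{\rm b}d^{\beta_0}\le\theta d^{\beta_0},\qquad m(P_{\rm b}f)\le L^Nm(f)\quad\text{for }f\ge0 .
\]
Let $0\le f\le d^{\beta_0}$. Splitting each $\mathcal G_j$ according to whether $d_j\ge t$, we get $P_{\rm g}f\le C(t^{\beta_0}+t^{-2}m(f))$. Optimising in $t$ gives $P_{\rm g}f\le Cm(f)^{\beta_0/3}$. Also $P_{\rm g}f\le Cd^{\beta_0}$. The geometric mean of the two bounds gives, for $\kappa_0\le\beta_0/6$,
\[
P_{\rm g}f\le C\,d^{\beta_0/2}\,m(f)^{\kappa_0}.
\]
Now take $f=d^{\beta_0}\one_A$ and apply this to $\theta^{-i}P_{\rm b}^if$. By Lemma~\ref{l:mom}, $\nu(P_{\rm b}^if)\le\theta^i\nu(d^{\beta_0})\to0$. So stationarity gives
\[
\nu(f)=\sum_{i\ge0}\nu(P_{\rm g}P_{\rm b}^if)\le C\,\nu(d^{\beta_0/2})\,m(A)^{\kappa_0}\sum_{i\ge0}\big(\theta^{1-\kappa_0}L^{N\kappa_0}\big)^i .
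\]
The series converges if $\kappa_0$ is small.
\end{proof}

Since $m(F_a^{-1}\Delta_\eps)\le2L\eps$ for every $a$, we obtain for each $r>0$
\begin{equation}\label{e:col0}
\PP_\nu(d_0\ge r,\ d_1<\eps)\le C_r\,\nu(d^{\beta_0/2})\,\eps^{\kappa_0}.
\end{equation}
In particular $\E_\nu|\zeta|<\infty$. If $\lambda>0$, then \eqref{e:kac} with $A=K_r$ and Lemma~\ref{l:esc} give
\[
\nu(X)\le C\,\E_\nu\big[1+\ln(1/d_1);\ d_0\ge r\big]<\infty .
\]
We then normalise $\nu(X)=1$. By \eqref{e:ratio} with $g=1$ and dominated convergence,
\begin{equation}\label{e:ces}
\frac1n\sum_{j<n}mP^j(f)\to\nu(f)\qquad\text{for all bounded Borel }f .
\end{equation}

\subsection{Collisions: the sharp estimate for $\lambda>0$}
Let $h_n$ be the density of the image of Lebesgue measure on $\T$ under $T^n_\omega$. The density of $mP^n$ is
\begin{equation}\label{e:rho}
\rho_n(x,y)=\E[h_n(x)h_n(y)].
\end{equation}
The local regularity of $h_n$ is governed by
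\[
G_n(y_0)=\sum_{j=0}^n\frac1{(T^{n-j}_{\sigma^j\omega})'(y_j)}\ \ge1 .
\]

\begin{lemma}\label{l:dist}
There is $C$ such that for all $n$ and $\omega$, all arcs $J\subset\T$ and all $\kappa\in(0,1]$,
\begin{align}
\int_J|h_n'|&\le C\int_\T G_n(y_0)\,\one_J(y_n)\,dy_0,\label{e:d1}\\
\int_Jh_n&\le C|J|^\kappa\int_\T G_n(y_0)^\kappa\,\one\{d(y_n,J)\le r_0/2\}\,dy_0 .\label{e:d2}
\end{align}
\end{lemma}

\begin{proof}
Let $g_j$ be the inverse of the lift of $T^{n-j}_{\sigma^j\omega}$. Put $g=g_0$ and $G=\sum_{j=0}^ng_j'$. Then $g'$ and $G$ have period $D^n$, $G(y_n)=G_n(y_0)$, and $h_n(w)=\sum_{l=0}^{D^n-1}g'(w+l)$. The chain rule gives
\[
(\ln g_j')'=-\sum_{i=j}^{n-1}\frac{T''}{T'}(g_i+\omega_i)\,g_i' .
\]
So $|g_j''|\le L_1g_j'G$, where $L_1=\|T''/T'\|_\infty$. For $j=0$, the substitution $w=y_n$ turns this into \eqref{e:d1}. Summing over $j$ gives $|G'|\le L_1G^2$, so $1/G$ is $L_1$-Lipschitz.

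Let $\delta=\min\{1/(2L_1),r_0/4\}$. If $|v-w|\le\delta/G(w)$, then $\frac23G(w)\le G(v)\le2G(w)$, and hence $|\ln g'(v)-\ln g'(w)|\le1$. Averaging over such $v$ gives
\[
g'(w)\le C\int g'(v)\,G(v)\,\one\{|v-w|\le2\delta/G(v)\}\,dv .
\]
Integrate over $w\in(J+\Z)\cap[0,D^n)$ and use periodicity. For given $v$, the set of $w\in J+\Z$ with $|v-w|\le2\delta/G(v)$ has measure at most $\min\{|J|,1/G(v)\}$, and it is empty if $d(v,J)>r_0/2$. Since $\min\{|J|G,1\}\le(|J|G)^\kappa$, the substitution $v=y_n$ gives \eqref{e:d2}.
\end{proof}

For a continuous function $\phi$ on $\T$ define
\[
\Xi_\phi(\eps)=\E_\nu\big[\phi(x_1);\ d_0\ge r_0,\ d_1<\eps\big].
\]

\begin{proposition}\label{p:col}
Let $\lambda>0$.
\begin{enumerate}
\item If $0<\kappa\le1$ and $\kappa<-\gamma$, then $\nu(\Delta_\eps)=O(\eps^\kappa)$.
\item If $\gamma>-1$, then $\Xi_1(\eps)=O(\eps^\kappa)$ for some $\kappa>-\gamma$.
\item If $\gamma=-1$ and $\phi>0$, then $\Xi_\phi(\eps)/\eps$ has a finite positive limit as $\eps\to0$.
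\end{enumerate}
\end{proposition}

\begin{proof}
For $\kappa\le1$ and $\beta\ge0$, subadditivity of $t\mapsto t^\kappa$ and the Markov property give
\begin{equation}\label{e:G}
\E_m\big[G_n(y_0)^\kappa d_n^\beta\big]\le\sum_{i\ge0}\ \sup_z\E_z\big[(T^i_\omega)'(y_0)^{-\kappa}d_i^\beta\big].
\end{equation}

(1) Take $\beta=0$. The series converges because $\Lambda(-\kappa)<0$. Apply \eqref{e:d2} to the arc of radius $\eps$ around $x_n$, and integrate over $x_0$ and $\omega$. This gives $mP^n(\Delta_\eps)\le C\eps^\kappa$ uniformly in $n$. Now use \eqref{e:ces}.

For (2) and (3), note that $\Lambda(\gamma)=0$ and $\Lambda'(\gamma)<0$. Take $\beta,\theta$ from Proposition~\ref{p:tilt} with $q=\gamma$. For $\kappa\ge-\gamma$, the $i$th term in \eqref{e:G} is at most $C\theta^i\max\{1,1/a_1\}^{i(\kappa+\gamma)}$. Hence
\begin{equation}\label{e:key}
\sup_n\E_m\big[G_n(y_0)^\kappa;\ d_n\ge r_0\big]<\infty
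\end{equation}
for some $\kappa\in(-\gamma,1)$ if $\gamma>-1$, and for $\kappa=1$ if $\gamma=-1$.

Fix $x$ and $a$, and let $y^1,\dots,y^{D-1}$ be the preimages of $T_a(x)$ other than $x$. For small $\eps$, (E3) shows that the set
\[
\{y\,;\,d(x,y)\ge r_0,\ d(T_a(x),T_a(y))<\eps\}
\]
consists of arcs $J_i\ni y^i$ of length at most $2\eps/a_1$, at distance at least $3r_0/2$ from $x$.

(2) Apply \eqref{e:d2} to these arcs, with $x=x_n$ and $a=\omega_n$. The indicator in \eqref{e:d2} then forces $d_n\ge r_0$. By \eqref{e:key}, $\PP_m(d_n\ge r_0,\ d_{n+1}<\eps)\le C\eps^\kappa$ uniformly in $n$. Now use \eqref{e:ces}.

(3) By \eqref{e:rho}, \eqref{e:d1} and \eqref{e:key}, the integrals of $|\partial_y\rho_n|$ over $\{d>r_0\}$ are bounded. By \eqref{e:ces}, the density $\rho$ of $\nu$ has a distributional derivative $\partial_y\rho$ that is a finite measure on $\{d>r_0\}$. So for almost every $x$ the function $\rho(x,\cdot)$ has bounded variation on $\{y\,;\,d(x,y)>r_0\}$, and its variation is integrable in $x$ \cite[\S3.11]{AFP}. It therefore has one-sided limits, and its essential supremum on this arc is integrable in $x$. Dominated convergence gives
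\[
\frac{\Xi_\phi(\eps)}\eps\to\int_\T\E\Big[\phi(T_{\omega_0}(x))\sum_{i=1}^{D-1}\frac{\rho(x,y^i-)+\rho(x,y^i+)}{T'_{\omega_0}(y^i)}\Big]\,dx .
\]
The limit is finite. It is positive because $\rho$ is bounded away from zero.
\end{proof}

\subsection{The growth rate at the diagonal for $\gamma>-1$}
Let $-1\le\gamma\le0$ for the moment. By Lemma~\ref{l:mom} and Proposition~\ref{p:col}(1),
\[
M_q(\phi)=\int d(x,y)^q\phi(x)\,d\nu(x,y),\qquad M(q)=M_q(1),
\]
converge for $\re q>\gamma$. Stationarity gives $M_q(\phi)=\E_\nu[d_1^q\phi(x_1)]$, so that
\begin{equation}\label{e:mel}
M_q\big((I-Q_q)\phi\big)=R_q(\phi):=\E_\nu\Big[\big(d_1^q-d_0^q\,T'_{\omega_0}(x_0)^q\big)\phi(x_1)\Big].
\end{equation}
Locally uniformly in $q$, the integrand of $R_q(\phi)$ is
\begin{equation}\label{e:R}
O\big(\|\phi\|_\infty\,d_0^{\re q+1}\big)\ \text{ on }\Delta_{r_0},\qquad O\big(\|\phi\|_\infty(1+d_1^{\re q})\big)\ \text{ on }K_{r_0}.
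\end{equation}
Near $q=\gamma$ we have $(I-Q_q)^{-1}1=\phi_q/(1-e^{\Lambda(q)})+v_q$ with $v_q$ holomorphic. Hence, for $\re q>\gamma$ close to $\gamma$,
\begin{equation}\label{e:pole}
M(q)=\frac{R_q(\phi_q)}{1-e^{\Lambda(q)}}+R_q(v_q).
\end{equation}

We need two classical results on Laplace transforms.
\begin{itemize}
\item \emph{Landau's theorem} \cite[Chapter~II, Theorem~5b]{Wi}. If the Laplace transform of a positive measure on $[0,\infty)$ has a finite abscissa of convergence, then this real point is a singularity.
\item \emph{Ingham's theorem} \cite{In}, in the form of \cite[Theorem~1.1]{DV}. Let $f$ on $[0,\infty)$ be slowly decreasing, for instance a non-decreasing function minus a linear one. Suppose its Laplace transform $\mathcal Lf(u)$ converges for $\re u>0$, and $\mathcal Lf(u)-b/u$ continues analytically across the imaginary axis. Then $f(t)\to b$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{t:2}(3), and of Theorem~\ref{t:2}(4) for $\gamma>-1$]
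We have $\Xi_1(\eps)=O(\eps^\kappa)$ with $\kappa>-\gamma$. For $\lambda=0$ this is \eqref{e:col0}, and for $\lambda>0$ it is Proposition~\ref{p:col}(2). By \eqref{e:R}, the functional $R_q$ is holomorphic for $\re q>\max\{\gamma-1,-\kappa\}$, and this half-plane contains the line $\re q=\gamma$. By Proposition~\ref{p:spec}(3), $I-Q_q$ is invertible at every point $q\ne\gamma$ of that line. So $M(q)=R_q((I-Q_q)^{-1}1)$ continues analytically across these points.

At $q=\gamma$, formula \eqref{e:pole} shows that $M$ has at most a simple pole. If $\gamma<0$, this is because $\Lambda'(\gamma)\ne0$. If $\gamma=0$, the denominator is $-\frac12Vq^2+O(q^3)$, while $R_0=0$ and $R_q(\phi_q)=-q\,\E_\nu[\zeta]+O(q^2)$. The residue is
\begin{equation}\label{e:res}
c_*=\frac{R_\gamma(\phi_\gamma)}{|\Lambda'(\gamma)|}\quad\text{if }\gamma<0,\qquad c_*=\frac2V\,\E_\nu[\zeta]\quad\text{if }\gamma=0 .
\end{equation}
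By Lemma~\ref{l:mom}(2), the abscissa of convergence of $M$ is exactly $\gamma$. Landau's theorem gives $c_*\ne0$, and $c_*>0$ since $M$ is positive on $(\gamma,\infty)$.

The non-decreasing function $H(t)=\int_{\{d\ge e^{-t}\}}d^\gamma\,d\nu$ has Laplace transform $M(\gamma+u)/u$. Ingham's theorem, applied to $H(t)-c_*t$, gives
\[
H(t)=c_*t+b+o(1)\qquad\text{for some }b\in\mathbb R .
\]
For $\gamma=0$ this is \eqref{e:log}, after normalising $\nu$ so that $c_*=1$. For $\gamma<0$ it gives
\[
\nu(\Delta_{e^{-t}})=|\gamma|\int_t^\infty e^{\gamma v}\big(H(v)-H(t)\big)\,dv=\Big(\frac{c_*}{|\gamma|}+o(1)\Big)e^{\gamma t}.\qedhere
\]
\end{proof}

By \eqref{e:res}, the normalisation \eqref{e:log} is equivalent to
\begin{equation}\label{e:norm}
\E_\nu[\zeta]=V/2 .
\end{equation}

\subsection{The growth rate at the diagonal for $\gamma\le-1$}
Here we use positive definiteness. By \eqref{e:rho} and \eqref{e:ces}, the coefficients $\hat\nu(l)=\int e^{2\pi il(y-x)}\,d\nu$ are limits of averages of $\E|\hat h_n(l)|^2$, so they are non-negative. Hence
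\[
\Psi(\eps)=\sum_{l\in\Z}\hat\nu(l)\,e^{-\pi\eps^2l^2}
\]
is non-increasing in $\eps$. Poisson summation gives, for $0<\eps\le1$,
\begin{equation}\label{e:psi}
\Psi(\eps)=\frac1\eps\int e^{-\pi d^2/\eps^2}\,d\nu+O(1).
\end{equation}

We also use \emph{Karamata's theorem} \cite[\S XIII.5]{Fe}. Let $U$ be the distribution function of a measure on $[0,\infty)$, let $\ell$ be slowly varying and let $p\ge0$. If $\int e^{-uv}\,dU(v)\sim u^{-p}\ell(1/u)$ as $u\to0$ (respectively $u\to\infty$), then $U(v)\sim v^p\ell(v)/\Gamma(p+1)$ as $v\to\infty$ (respectively $v\to0$).

\begin{proof}[Proof of Theorem~\ref{t:2}(4) for $\gamma\le-1$]
Let $\gamma<-1$. Then $\nu(\Delta_\eps)=O(\eps)$ by Proposition~\ref{p:col}(1), so $\Psi$ is bounded and $\sum_l\hat\nu(l)<\infty$. Thus $y-x$ has a continuous density under $\nu$, with value $\sum_l\hat\nu(l)\ge1$ at zero. This gives $\nu(\Delta_\eps)\sim2\eps\sum_l\hat\nu(l)$.

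Let $\gamma=-1$, and let $q\downarrow-1$ through real values. By Proposition~\ref{p:col}(3), $\Xi_1(\eps)=O(\eps)$ and $\Xi_{\phi_{-1}}(\eps)\sim c_1\eps$ with $c_1>0$. As $\nu$ is finite, \eqref{e:R} gives $\|R_q\|=O(1/(q+1))$ and
\[
R_q(\phi_q)=R_q(\phi_{-1})+O(1)=\int\eps^q\,d\Xi_{\phi_{-1}}(\eps)+O(1)\sim\frac{c_1}{q+1}.
\]
By \eqref{e:pole}, $M(q)\sim c/(q+1)^2$ with $c=c_1/|\Lambda'(-1)|$. By \eqref{e:psi} and the substitution $v=d/\eps$, as $u\downarrow0$,
\begin{align*}
\int_0^\infty e^{-ut}\Psi(e^{-t})\,dt&=\int_0^1\eps^{u-1}\Psi(\eps)\,d\eps\\
&=M(u-1)\int_0^\infty v^{-u}e^{-\pi v^2}\,dv+O(1/u)\sim\frac{c}{2u^2}.
\end{align*}
Since $\Psi(e^{-t})$ is non-decreasing, Karamata's theorem gives $\Psi(e^{-t})\sim ct/2$. By \eqref{e:psi} with $u=\eps^{-2}$, this means
\[
\int e^{-u\pi d^2}\,d\nu\sim\frac c4\,u^{-1/2}\ln u,\qquad u\to\infty .
\]
Karamata's theorem, applied to the law of $\pi d^2$, yields $\nu(\Delta_\eps)\sim c\,\eps\ln(1/\eps)$.
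\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t:1}]
An orbit that does not merge enters $X_0$, so \eqref{e:ratio} applies to it. If $\lambda>0$, then $\frac1n\sum_{i<n}d_i\to\nu(d)>0$. If $\lambda=0$, take $f=d$ and $g=\one_{K_r}$. Then $\limsup\frac1n\sum_{i<n}d_i\le\nu(d)/\nu(K_r)$, which tends to zero with $r$.
\end{proof}

\section{Statistics at and near the transition}\label{s:tr}

\subsection{Zero Lyapunov exponent}

\begin{proof}[Proof of Theorem~\ref{t:3}]
We work on the event that the trajectories do not merge. Let $L_n$ be the number of $i\le n$ with $z_i\in K_{r_0}$. Then $L_n\to\infty$, and by \eqref{e:ratio} and \eqref{e:norm}, almost surely
\[
Z_n/L_n\to c:=\frac{V}{2\nu(K_{r_0})} .
\]
Since $\ln d_j\le0$, formula \eqref{e:dec} gives $S_j\le Z_j+O(1)$ for all $j$. So $S^*_n\le(c+o(1))L_n$. Conversely, let $j\le n$ be the time of the last visit to $K_{r_0}$. Then $L_j=L_n$ and $S_j\ge Z_j-O(1)$, so $S^*_n\ge(c+o(1))L_n$. Therefore
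\[
S_n^*\sim cL_n\sim Z_n .
\]
Both formulas in \eqref{e:path} now follow from \eqref{e:dec} and \eqref{e:ratio}.

Fix $t_0>0$. By \eqref{e:path}, the error terms there, maximised over all times up to $nt_0$, are $o(S^*_{\lfloor nt_0\rfloor})$ almost surely. By \eqref{e:clt}, $S^*_{\lfloor nt_0\rfloor}/\sqrt n$ is tight. So the errors are negligible on the scale $\sqrt n$, and the limit law follows from \eqref{e:clt} and the continuous mapping theorem.
\end{proof}

\subsection{Small positive Lyapunov exponent}

\begin{proof}[Proof of Theorem~\ref{t:4}]
An index $j$ marks the objects of the $j$th system, which satisfies (H1)--(H3) for large $j$. By Proposition~\ref{p:spec},
\begin{equation}\label{e:Lj}
\Lambda_j(q)=\lambda_jq+\tfrac12V_jq^2+O(q^3)
\end{equation}
uniformly in $j$, with $\lambda_j\to0$ and $V_j\to V$. This gives $\gamma_j\sim-2\lambda_j/V$.

Take $r$ from Lemma~\ref{l:mom}(1) for the exponent $\beta_0/2$, and put $\tilde\nu_j=\nu_j/\nu_j(K_r)$. By Proposition~\ref{p:hol} and \eqref{e:col0}, uniformly in $j$,
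\begin{equation}\label{e:unif}
\tilde\nu_j(d^{\beta_0}\one_A)\le Cm(A)^{\kappa_0},\qquad\PP_{\tilde\nu_j}(d_0\ge r_0,\ d_1<\eps)\le C\eps^{\kappa_0}.
\end{equation}
So every weak limit point of the measures $d^{\beta_0}\tilde\nu_j$ is absolutely continuous. It has the form $d^{\beta_0}\tilde\nu$ with $\tilde\nu(K_r)=1$. Let $f$ be continuous with compact support in $X$. The images of $f$ under the Koopman operators of the $j$th systems converge uniformly to $Pf$, and by (E1) they are supported in a fixed compact subset of $X$. Hence $\tilde\nu$ is stationary. By uniqueness $\tilde\nu=\nu/\nu(K_r)$, and the whole sequence converges. Since $\beta_0<1$, it follows that $\tilde\nu_j(f)\to\nu(f)/\nu(K_r)$ for all continuous $f=O(d)$.

Next we identify the scale. By Proposition~\ref{p:col}(1), $\ln d$ is $\nu_j$-integrable, and the first marginal of $\nu_j$ is the stationary measure of the one-point motion. Stationarity therefore gives $\E_{\nu_j}[\zeta_j]=\lambda_j$. By \eqref{e:unif}, the region $\min\{d_0,d_1\}<t$ contributes $O(t^{1-\beta_0}+t^{\kappa_0}\ln(1/t))$ to $\E_{\tilde\nu_j}|\zeta_j|$, uniformly in $j$. Away from this region $\zeta_j\to\zeta$ uniformly. With \eqref{e:norm} we obtain
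\begin{equation}\label{e:scale}
\frac{\lambda_j}{\nu_j(K_r)}=\E_{\tilde\nu_j}[\zeta_j]\to\frac{\E_\nu[\zeta]}{\nu(K_r)}=\frac{V}{2\nu(K_r)} .
\end{equation}
This proves $\frac V{2\lambda_j}\nu_j(f)\to\nu(f)$.

Finally, by \eqref{e:R}, \eqref{e:unif} and \eqref{e:scale}, the functions $q\mapsto R_{j,q}(\phi_{j,q})/\lambda_j$ are holomorphic and uniformly bounded on a fixed disc around zero. They vanish at zero, with derivative $-\E_{\nu_j}[\zeta_j]/\lambda_j=-1$. So $R_{j,q}(\phi_{j,q})=-\lambda_jq(1+O(q))$. Fix $u>0$ and put $q=2u\lambda_j/V$. By \eqref{e:mel} and \eqref{e:Lj},
\[
M_{j,q}(\phi_{j,q})=\frac{R_{j,q}(\phi_{j,q})}{1-e^{\Lambda_j(q)}}\sim\frac{\lambda_j}{\lambda_j+Vq/2}=\frac1{1+u}.
\]
As $\phi_{j,q}\to1$ uniformly, $\nu_j(d^{2u\lambda_j/V})\to1/(1+u)$. This is the Laplace transform of the exponential law with mean one.
\end{proof}

\end{document}
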